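\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{On unimodality and log-concavity for higher $q$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a fence with $n$ elements, and let $r_k$ count the order-preserving maps $F\to\{0,1,\ldots,m\}$ whose values sum to $k$. Higher $q$-continued fractions are ratios of the polynomials $\sum_k r_kq^k$. These polynomials are known to be unimodal in two cases. For $m=1$ this is the conjecture of Morier-Genoud and Ovsienko, proved by Kantarc\i\ O\u{g}uz and Ravichandran. For a chain it is Sylvester's theorem on Gaussian polynomials. We prove that among all pairs $(F,m)$ with $m\ge3$, only finitely many can fail to be unimodal. In particular, once $m$ exceeds an absolute constant, unimodality holds for every fence. The main step is to show that there is an absolute constant $K$ such that $r_k^2>r_{k-1}r_{k+1}$ whenever $n,m\ge5$ and $K\le k\le nm-K$. The bound $5$ is best possible.
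\end{abstract}

\section{Basic definitions and background}

This paper concerns the rank sequences of a family of distributive lattices built from fences. A {\em fence} is a poset $F$ with $n\ge2$ elements whose Hasse diagram is a path. Its maximal chains are its {\em segments}. Their lengths $\al_1,\ldots,\al_s$ sum to $n-1$, and the first segment may go either up or down. Maximal elements are {\em peaks} and minimal elements are {\em valleys}. So a segment of length $\al$ consists of a valley, a peak, and $\al-1$ {\em interior} elements.

For $m\ge1$, let $L(F,m)$ be the set of order-preserving maps $\si:F\to\{0,1,\ldots,m\}$, ordered pointwise. It is a distributive lattice, ranked by $|\si|=\sum_x\si(x)$. We write $r_k$ for the number of elements of rank $k$ and put
$$
f(z)=\sum_{k=0}^{nm}r_kz^k.
$$
The map $\si\mapsto m-\si$ shows that replacing $F$ by its dual $F^*$ reverses the rank sequence. The lattice is {\em rank unimodal} if $r_0\le\cdots\le r_j\ge\cdots\ge r_{nm}$ for some $j$.

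The lattice $L(F,1)$ is the lattice of order ideals of $F^*$. Morier-Genoud and Ovsienko~\cite{MGO} used the corresponding polynomials to define $q$-rational numbers and conjectured that they are unimodal. Burcroff, Ovenhouse, Schiffler, and Zhang~\cite{BOSZ} used the polynomials for arbitrary $m$ to define {\em higher $q$-continued fractions}. Our subject is the higher form of the conjecture, which we believe was first raised in~\cite{BOSZ}.

\begin{conj}\label{conj}
For every fence $F$ and every $m\ge1$, the lattice $L(F,m)$ is rank unimodal.
\end{conj}

Two cases are known. For $m=1$, McConville, Sagan, and Smyth~\cite{MSS} treated fences with one sufficiently long segment, and Kantarc\i\ O\u{g}uz and Ravichandran~\cite{OR} then treated all fences. See \cite{ES,OOR,KLL} for related results. If $F$ is a chain then $f=G_{n,m}$, where
$$
G_{a,d}(z)=G_{d,a}(z)=\prod_{i=1}^{d}\frac{1-z^{a+i}}{1-z^i}
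$$
is a Gaussian polynomial, and unimodality is a theorem of Sylvester~\cite{Syl}.

Both proofs rest on symmetry. Sylvester's uses $\mathfrak{sl}_2$, and the one in~\cite{OR} uses the rank symmetry of circular fences. Kang and Lei~\cite{KL} extended the latter to higher $m$ for a special family, but it is false in general. For example, the circular fence with segment lengths $2,2,1,1$ and $m=2$ has $\{r_4,r_8\}=\{11,12\}$. Our method does not use symmetry, and it gives the following result.

\begin{thm}\label{uni}
There are only finitely many pairs $(F,m)$ with $m\ge3$ for which $L(F,m)$ is not rank unimodal. In particular, there is an absolute constant $m_0$ such that Conjecture~\ref{conj} holds for every fence and every $m\ge m_0$.
\end{thm}

Most of Theorem~\ref{uni} will follow from a stronger property. A positive sequence is {\em log-concave at $k$} if $r_k^2\ge r_{k-1}r_{k+1}$. Rank sequences of fences need not be log-concave everywhere, since they can begin $1,1,2$. We show that the failures stay within a bounded distance of the two ends.

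\begin{thm}\label{lc}
There is an absolute constant $K$ with the following property. If $F$ is a fence with $n\ge5$ elements and $m\ge5$, then
$$
r_k^2>r_{k-1}r_{k+1}\qquad\text{for } K\le k\le nm-K.
$$
\end{thm}

Neither $5$ can be replaced by $4$, as we show in Section~\ref{end}. We do not know of an earlier proof of Theorem~\ref{lc} even for chains, where log-concavity in a central window was obtained by Ono~\cite{Ono}. Letting $n,m\to\infty$ for chains recovers the eventual log-concavity of the partition function~\cite{Nic,DP}.

Our general strategy is classical. One weights $\si$ by $q^{|\si|}$ so that the expected rank is $k$, and then proves a local limit theorem precise enough to detect second differences. Odlyzko and Richmond~\cite{OdR} used it for convolution powers, and Melczer, Panova, and Pemantle~\cite{MPP} used a related method for partitions in a rectangle. The work here lies in making the estimates uniform in $F$, $m$, and $q$ simultaneously. The limits which occur are not always normal.

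In the next section we study a random element of $L(F,m)$ and show that it mixes along the fence at a rate independent of all parameters. Section~\ref{cf} contains the Fourier estimates. In Section~\ref{slc} we find the limit laws and prove Theorem~\ref{lc}. Section~\ref{small} deals with small $n$ and $m$ and completes the proof of Theorem~\ref{uni}. The last section discusses sharpness and what remains of Conjecture~\ref{conj}.

\section{Random labelings}

We begin with three standard tools. Write $[j]_z=1+z+\cdots+z^{j-1}$, and set $G_{a,d}=0$ for $d<0$. Since $G_{a,d}$ is the complete symmetric function $h_d(1,z,\ldots,z^a)$, its expansion in power sums reads
\begin{equation}\label{cyc}
G_{a,d}(z)=\frac1{d!}\sum_{\pi\in\mathfrak S_d}\ \prod_{\gamma\text{ a cycle of }\pi}[a+1]_{z^{|\gamma|}}.
\end{equation}
Stanley's theory of $P$-partitions~\cite{Sta} gives
\begin{equation}\label{ppart}
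f(z)=\sum_\pi z^{\maj\pi}\,G_{n,m-\des\pi}(z),
\end{equation}
where $\pi$ runs over the linear extensions of a natural labeling of $F^*$. Finally, the FKG inequality~\cite{FKG} implies that increasing functions on a finite distributive lattice are nonnegatively correlated under any measure proportional to $q^{\rm rank}$.

Fix $\be\ge0$ and put $q=e^{-\be}$. Choose $\si\in L(F,m)$ with probability $q^{|\si|}/f(q)$, and let $X=|\si|$. The same construction for a chain with $a$ elements will be called the {\em free $a$-chain}. We write $Y_a$, $T_a$, and $B_a$ for its sum, its top value, and its bottom value. The letters $c,C$ denote positive constants. These, and the constants in $O(\cdot)$ and $\asymp$, do not depend on $F$, $m$, or $\be$.

The {\em lower part} of a segment is obtained by deleting its peak, and the {\em upper part} by deleting its valley.

\begin{lem}\label{compare}
Consider a segment of length $\al$. Given all values outside its lower part, the lower part is stochastically smaller than the free $\al$-chain. Given all values outside its upper part, the upper part is stochastically larger than the free $\al$-chain.
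\end{lem}
\begin{proof}
The lower part is an order ideal of $F$. So its conditional law is that of the free chain conditioned on a decreasing event, and FKG applies. The other statement is dual.
\end{proof}

We next introduce the relevant scales. If $\be\le1$, let $\la=\fl{1/\be}$, which is $\infty$ when $\be=0$, and define
$$
h=\min(m,\la),\qquad \nu(\al)=\min(\al,m,\la),\qquad \ell(\al)=\min(\max(\al,m),\la).
$$
If $\be>1$, define $\nu(\al)=q$ and $\ell(\al)=1$. In both cases put
$$
\nu_j=\nu(\al_j),\qquad \ell_j=\ell(\al_j),\qquad V_j=\nu_j\ell_j^2,\qquad V=\sum_jV_j .
$$
One should think of segment $j$ as contributing $\nu_j$ independent summands of size $\ell_j$.

\begin{lem}\label{free}
Suppose $\be\le1$ and $a\ge1$.
\begin{enumerate}
\item[(a)] For fixed $j\ge1$, the $j$th cumulant of $Y_a$ is $O(\nu(a)\ell(a)^j)$.
\item[(b)] We have $a\,\bbE B_a=O(h)$ and $\|T_a\|_4=O(h\log(1+\nu(a)))$.
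\item[(c)] If $x=\lceil h/3\rceil$, then $\bbP(B_a\ge x)$ and $\bbP(T_a\le h-x)$ are at most $e^{-c\nu(a)}$.
\item[(d)] If $m$ is fixed and $a,\la\to\infty$, then $\bbP(B_a=0,\ T_a=m)\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $d=\min(a,m)$ and $R=\max(a,m)$. Up to sign, the cumulant is the $j$th derivative in $\be$ of
$$
\sum_{i=1}^d\left(\log(1-e^{-(R+i)\be})-\log(1-e^{-i\be})\right).
$$
Each derivative of $\log((1-e^{-x})/x)$ is bounded on $[0,\infty)$, so the cumulant is $O(dR^j)$. This settles the case $R\le\la$. Also, the $j$th derivative of the $i$th summand is $O(\be^{-j}e^{-i\be/2})$. So the cumulant is $O(\la^j\min(d,\la))$, which settles the case $R>\la$.

For the other parts we use
\begin{equation}\label{ends}
\bbP(B_a\ge x)\le\min\left\{q^{ax},\left(\frac m{m+a}\right)^x\right\},\qquad
\bbP(T_a\le x)=\prod_{i=x+1}^m\frac{[i]_q}{[a+i]_q}.
\end{equation}
Indeed, the two probabilities are $q^{ax}G_{a,m-x}(q)/G_{a,m}(q)$ and $G_{a,x}(q)/G_{a,m}(q)$, and by FKG the first is largest when $q=1$. Part (d), the bound on $\bbE B_a$, and the first half of (c) are immediate from~\eqref{ends}. For the second half of (c), note that $[a+i]_q/[i]_q\ge1+c\nu(a)/h$ when $i\le h$.

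It remains to bound $T_a$. If $h=m$ there is nothing to prove, so suppose $h=\la$. With no upper bound on the values, the successive gaps of the chain would be independent geometric variables with ratios $q,q^2,\ldots,q^a$ and sum $T_a$. Conditioning on $T_a\le m$ only makes $T_a$ smaller. Hence
$$
\|T_a\|_4\le C\sum_{i=1}^a\frac{q^{i/4}}{1-q^i}=O(\la\log(1+\nu(a))).\qedhere
$$
\end{proof}

Let $I_j$ be the sum of the values on the interior of segment $j$. For $\be\le1$ put
$$
\eta=h\log(1+\max_j\nu_j).
$$

\begin{lem}\label{couple}
Suppose $\be\le1$.
\begin{enumerate}
\item[(a)] Let $p$ be the value at the peak of segment $j$, and let $\al$ be the greatest length of a segment through this peak. Then
$$
\|p\|_4=O(h\log(1+\nu(\al))),\qquad \|I_j-\bbE I_j\|_4=O(\sqrt{V_j}+\|p\|_4).
$$
\item[(b)] Let $J$ be a set of segments of length at least $2$. One can construct variables $Y^{(j)}$ for $j\in J$, distributed as $Y_{\al_j-1}$, which are independent of one another and of $X-\sum_{j\in J}I_j$, and which satisfy $\bbE|I_j-Y^{(j)}|=O(\eta)$.
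\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $u$ be the largest value at an element covered by the peak. There are at most two such elements, and each is the top of a lower part. Given all the other values, $p-u$ is stochastically at most $T_1$. So the first bound follows from Lemmas~\ref{compare} and~\ref{free}(b). By Lemma~\ref{compare}, $I_j$ is stochastically at most $Y_{\al_j}$, while $I_j+p$ is stochastically at least $Y_{\al_j}$. These facts control the two tails of $I_j-\bbE Y_{\al_j}$, and Lemma~\ref{free}(a) gives the second bound.

(b) Condition on all peak and valley values, which makes the interiors independent. Suppose segment $j$ has valley value $v$, peak value $p$, and $a=\al_j-1$. Then $I_j-av$ has the law of $Y_a$ conditioned on $T_a\le p-v$. So, independently for each $j\in J$, we can couple it with a copy $Y^{(j)}$ of $Y_a$ satisfying $Y^{(j)}\ge I_j-av$. The conditional law of these copies does not depend on the conditioning, which gives the stated independence. By FKG and Lemma~\ref{compare}, $\bbE Y_a\le\bbE Y_{a+1}\le\bbE I_j+\bbE p$. Therefore
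$$
\bbE|I_j-Y^{(j)}|\le2a\,\bbE v+\bbE Y_a-\bbE I_j\le2a\,\bbE B_{a+1}+\bbE p=O(\eta).\qedhere
$$
\end{proof}

A {\em mountain} is the union of the one or two segments through a peak. Number the mountains from left to right, and let $v_i$ be the value at the valley shared by mountains $i$ and $i+1$. Since the Hasse diagram is a path, $(v_i)$ is a Markov chain. The next lemma is the source of our uniformity in $F$.

\begin{lem}\label{doeblin}
For each $i$, the laws of $v_i$ given the various values of $v_{i-1}$ are all bounded below by one measure of total mass at least $1/4$.
\end{lem}
\begin{proof}
Let $p$ be the peak value of mountain $i$. Let its right segment have length $\al=a+1$, and let $t$ be an integer median of $T_\al$. By Lemma~\ref{compare}, $\bbP(p\ge t\mid v_{i-1})\ge1/2$.

Given $p$ and everything to its left, the probability that $v_i=y$ is proportional to
$$
\psi(y)\,q^{\al y}\,\gamma_p(y),\qquad\text{where }\gamma_p(y)=G_{a,p-y}(q)/G_{a,p}(q).
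$$
Here $\psi(y)$ is the total weight of the possible labelings to the right of the valley, and it is nonincreasing in $y$. The ratio $G_{a,d}(q)/G_{a,d-1}(q)=[a+d]_q/[d]_q$ is nonincreasing in $d$, so $\gamma_p(y)$ is nondecreasing in $p$. Thus for $p\ge t$,
$$
\bbP(v_i=y\mid p)\ge\frac{\psi(y)q^{\al y}\gamma_t(y)}{\sum_x\psi(x)q^{\al x}\gamma_m(x)}.
$$
The right side does not involve $p$. Since $G_{a,t}(q)\le G_{a,m}(q)$, its sum over $y$ is at least
$$
\frac{\sum_y\psi(y)q^{\al y}G_{a,t-y}(q)}{\sum_y\psi(y)q^{\al y}G_{a,m-y}(q)}
=\frac{\bbE[\psi(B_\al)\mathbf 1_{T_\al\le t}]}{\bbE\,\psi(B_\al)}\ge\bbP(T_\al\le t)\ge\frac12,
$$
where we have used FKG.
\end{proof}

Write $X=\sum_iX_i$, where $X_i$ is the sum of the values on mountain $i$ and a shared valley is counted with the mountain on its left. Let $A$ be an event of positive probability determined by the values counted in $X_1,\ldots,X_i$. Let $A'$ be determined by those counted in $X_{i+d},X_{i+d+1},\ldots$. Lemma~\ref{doeblin} gives
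\begin{equation}\label{mix}
|\bbP(A'\mid A)-\bbP(A')|\le(3/4)^{d-1}.
\end{equation}
We will use two known facts about square-integrable sequences $(Z_i)$ which satisfy this $\varphi$-mixing bound.
\begin{enumerate}
\item[(M1)] One has $|\Cov(Z_i,Z_{i+d})|\le2(3/4)^{(d-1)/2}(\Var Z_i\Var Z_{i+d})^{1/2}$, by an inequality of Ibragimov~\cite{Ibr}. Hence $\Var\sum_i Z_i=O(\sum_i\Var Z_i)$.
\item[(M2)] Consider a triangular array of such sequences, centered, with row sums of variance $1$ and with $\sum_i\Var Z_i$ bounded. If Lindeberg's condition holds, in particular if $\sum_i\bbE Z_i^4\to0$, then the row sums converge to the standard normal law. This is due to Utev~\cite{Ute}.
\end{enumerate}

Let $j$ be the longest segment of mountain $i$. For $\be\le1$, the lemmas above show that $\bbE X_i$, $\Var X_i$, and $\|X_i-\bbE X_i\|_4^2$ are all $O(V_j)$. For $\be>1$, the probability that $Y_a=x$ is at most $q^x$ times the number of partitions of $x$. So the first four moments of $Y_a$ are $O(q)$. Bounding the lower parts and the peak as in Lemma~\ref{couple}(a), the same is true of $X_i$. In all cases we obtain
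\begin{equation}\label{var}
\bbE X=O(V),\qquad\Var X=O(V).
\end{equation}

\section{The characteristic function}\label{cf}

Throughout this section $|\theta|\le\pi$ and $z=qe^{i\theta}$. We wish to bound
$$
\phi(\theta)=\bbE e^{i\theta X}=f(z)/f(q).
$$
We start with chains.

\begin{lem}\label{gauss}
Suppose $\be\le1$ and $1\le d\le a$. Let $w=[a+1]_q$, so that $w\asymp\min(a,\la)$. Then
$$
|G_{a,d}(z)|/G_{a,d}(q)\le\exp\left(-c\min(d,\la)\min(1,w^2\theta^2)\right).
$$
\end{lem}
\begin{proof}
Let $\rho=|[a+1]_z|/w$. Then $1-\rho^2=\bbE(1-\cos(\theta(U-U')))$, where $U,U'$ are independent with $\bbP(U=x)=q^x/w$ on $\{0,\ldots,a\}$. Each of the differences $1,2,\ldots,\lceil\min(a,\la)/2\rceil$ has probability at least $c/w$. It follows that $\rho\le e^{-\delta}$ with $\delta=c\min(1,w^2\theta^2)\le\log2$.

Give each permutation in~\eqref{cyc} a probability proportional to its term at $q$, and let $p_j$ be the probability of having exactly $j$ fixed points. The ratio to be bounded is at most $\sum_jp_je^{-\delta j}$. Put $w_i=[a+1]_{q^i}$, which is nonincreasing in $i$. Then $p_j$ is proportional to $w^jD_{d-j}/j!$, where $k!D_k$ is the total weight of the derangements of $k$ letters. For $k\ge2$, removing the cycle which contains $1$ gives
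$$
kD_k=\sum_{i=2}^kw_iD_{k-i}\le wD_{k-2}+(k-1)D_{k-1}.
$$
So for $j\le d-2$,
\begin{equation}\label{fix}
p_j\le\frac{j+1}w\,p_{j+1}+\frac{(j+1)(j+2)}{w(d-j)}\,p_{j+2}.
\end{equation}

Let $J=\fl{\min(d,w)/32}$. If $J=0$, it suffices to know that $p_0\le1/2$. This is trivial for $d=1$ and follows from~\eqref{fix} otherwise. If $J\ge1$, then~\eqref{fix} gives $p_j\le\frac1{16}\max(p_{j+1},p_{j+2})$ for $j<J$. Hence $p_{J-i}\le4^{-i}$. By convexity $e^{\delta i}-1\le(2^i-1)\delta/\log2$, and so
$$
\sum_jp_je^{-\delta j}\le e^{-\delta J}\Big(1+\sum_{i\ge1}4^{-i}(e^{\delta i}-1)\Big)\le e^{-\delta J}(1+0.97\,\delta)\le e^{-0.03\,\delta J}.\qedhere
$$
\end{proof}

\begin{prop}\label{weak}
For all $F$, $m$, and $\be\ge0$,
$$
|\phi(\theta)|\le\exp\Big(-c\sum_j\nu_j\min(1,\ell_j^2\theta^2)\Big).
$$
\end{prop}
\begin{proof}
Write $\ep_j=\nu_j\min(1,\ell_j^2\theta^2)$, a nondecreasing function of $\al_j$.

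Suppose first that $\be\le1$. Conditioning on the peaks and valleys gives $|\phi|\le\bbE\prod_j\xi_j$. Here $\xi_j=|G_{a,p-v}(z)|/G_{a,p-v}(q)\le1$, where $a=\al_j-1$ and $v,p$ are the end values of segment $j$. Assume $\al_j\ge2$ and condition on all values outside this segment. Apply Lemmas~\ref{compare} and~\ref{free}(c), first to $v$ and then to $p$ given $v$. They show that $p-v\ge h/3$ with probability at least $(1-e^{-c\nu_j})^2$. On this event $\xi_j\le e^{-c\ep_j}$ by Lemma~\ref{gauss}. Since $\nu_j\ge\max(1,\ep_j)$, the conditional mean of $\xi_j$ is at most
$$
1-(1-e^{-c\nu_j})^2(1-e^{-c\ep_j})\le e^{-c'\ep_j}.
$$
Alternate segments are disjoint. So successive conditioning gives $|\phi|\le\exp(-c\sum\ep_j)$, where the sum is over the segments with $\al_j\ge2$ in odd position, or over those in even position.

Now allow any $\be$. Call a peak {\em short} if $\be>1$ or if every segment through it has length $1$. Given all values other than the peaks, the peaks are independent. A peak whose largest lower neighbor has value $u$ contributes a factor of modulus $|[m-u+1]_z|/[m-u+1]_q$. Consider a short peak on segment $j$, and condition on all values outside its mountain. By Lemma~\ref{compare}, $u\le m/2$ with probability at least $c$. Here we use $\bbP(T_1\le m/2)\ge1/2$ if $\be\le1$, and $\bbP(T_\al=0)\ge\prod_{i\ge1}(1-e^{-i})$ if $\be>1$. On this event the factor is at most $e^{-c\ep_j}$. For $\be\le1$ this is Lemma~\ref{gauss}. For $\be>1$ it holds because the values $u$ and $u+1$ have probabilities at least $c$ and $cq$. Using alternate mountains, we get two more bounds of the form $\exp(-c\sum\ep_j)$.

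The longest segment of each mountain appears in at least one of our bounds. Taking their geometric mean finishes the proof.
\end{proof}

From now on we argue with sequences. A sequence of triples $(F,m,k)$ is {\em admissible} if $n\ge5$, $m\ge3$, $k\to\infty$, and $k$ is at most the average rank in $L(F,m)$. For each term we choose $\be\ge0$ so that $\bbE X=k$. All limits are taken along the sequence. By~\eqref{var}, $V\to\infty$. We renumber the segments so that $\al_1\ge\al_2\ge\cdots$. An admissible sequence is {\em regular} if one of the following holds:
\begin{itemize}
\item $m\ge5$ for every term;
\item $m\in\{3,4\}$ is constant and $V_1/V$ is bounded away from $1$.
\end{itemize}
Constants may now depend on the sequence.

\begin{prop}\label{tail}
Every regular sequence has a subsequence along which
$$
\lim_{\tau\to\infty}\ \limsup\ V^{3/2}\int_{\tau/\sqrt V\le|\theta|\le\pi}\theta^2|\phi(\theta)|\,d\theta=0.
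$$
\end{prop}
\begin{proof}
Let $\kappa=1$ if $m\ge5$, and $\kappa=2$ otherwise. Put $\ell=\ell_\kappa$ and $\La=V/\ell^2$. Since $\sum_{j\ge\kappa}V_j\ge cV$, Proposition~\ref{weak} gives
\begin{equation}\label{weak2}
|\phi(\theta)|\le\exp(-c\min(V\theta^2,\La)).
\end{equation}
This takes care of the range $|\theta|\le1/\ell$. Fix a large absolute constant $A$. If $\ell\le\La^A$ along a subsequence, then $\La\to\infty$ and the remaining range contributes $O(V^{3/2}e^{-c\La})=o(1)$.

So assume $\ell>\La^A$. Then $\ell\to\infty$, $\be\le1$, and $\La\ge1$. We claim that for $\xi\ge1$,
\begin{equation}\label{claim}
\int_{\xi/\ell\le|\theta|\le\pi}\theta^2|\phi(\theta)|\,d\theta=O\left(\ell^{-3}(\xi^{-1}+\ell^{-1/2})\right).
\end{equation}
This will suffice, because $V^{3/2}=\La^{3/2}\ell^3$. If $\La$ is bounded, take $\xi=\tau/\sqrt\La$. If $\La\to\infty$, take $\xi=\La^2$ and use~\eqref{weak2} for $1/\ell\le|\theta|\le\xi/\ell$.

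To prove the claim, note that $\nu_\kappa\le\La<\ell\le\la$. So one of the numbers $\al_\kappa$ and $m$ is at most $\La$, and the other is at least $\ell$.

Suppose $\al_\kappa\le\La$ and $m\ge\ell$. Then $\kappa=1$, and every segment has $\nu_j=\al_j$ and $\ell_j=\ell$. Thus $\La=n-1$. By~\eqref{ppart}, $|\phi|$ is at most a convex combination of the ratios $|G_{d,n}(z)|/G_{d,n}(q)$ with $d\ge m-n\ge\ell/2$. In this case put $M=n$.

Suppose instead that $m\le\La$ and $\al_\kappa\ge\ell$. Put $M=\kappa m$ and $a_j=\al_j-1$. Group the terms of $f$ by the values outside the interiors of the first $\kappa$ segments. Resetting the peaks of these segments to $m$ and their valleys to $0$ sends such a partial labeling to another one. This map is at most $(m+1)^4$-to-one, and it multiplies weights by at least $q^{2m}\ge e^{-2}$. Therefore
$$
|\phi(\theta)|\le\prod_{j\le\kappa}\frac{|G_{a_j,m}(z)|}{G_{a_j,m}(q)}
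+CM^4\sum_{(d_j)\ne(m,\ldots,m)}\ \prod_{j\le\kappa}\frac{|G_{a_j,d_j}(z)|}{G_{a_j,m}(q)},
$$
where $0\le d_j\le m$.

In both cases $5\le M\le2\La$. Expand each numerator by~\eqref{cyc}, and bound each denominator from below by the term of the identity permutation. The relevant numbers $w=[d+1]_q$ or $[a_j+1]_q$ are at least $c\ell$. Since $|1-z^i|\ge|\sin(i\theta/2)|$, the factor of a cycle of length $i$ has modulus at most $w\,\chi(i\theta)$, where
$$
\chi(x)=\min\left(1,\frac C{\ell\,|\sin(x/2)|}\right).
$$
So $|\phi|$ is bounded by a weighted sum of products $\prod_\gamma\chi(|\gamma|\theta)$, in each of which the cycle lengths sum to at most $M$.

Say that a product has {\em deficit} $g$ if it has $M-g$ cycles. It then has at least $M-2g$ fixed points. Deficit $0$ has total weight $1$. There are at most $d^{2i}$ permutations in $\mathfrak S_d$ with $d-i$ cycles, and $m!/d!\le m^{m-d}$. It follows that deficit $g\ge1$ has total weight at most $(M^C/\ell)^g$, with $C$ absolute. If $A$ is large enough, this is eventually at most $\ell^{-0.9g}$.

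Deficit $0$ contributes at most $\int\theta^2\chi(\theta)^4\,d\theta=O(\ell^{-3}\xi^{-1})$ to~\eqref{claim}. For the others we integrate over all of $[-\pi,\pi]$. By Cauchy--Schwarz, $\int\chi(i\theta)\chi(i'\theta)\,d\theta=O(1/\ell)$ for all $i,i'\ge1$. Since $M\ge5$, we get the following bounds.
\begin{itemize}
\item For $g=1$ there are three fixed points, and the contribution is $O(\ell^{-0.9}\ell^{-3}\log\ell)$.
\item For $g=2$ there are a fixed point and two more cycles, giving $O(\ell^{-1.8}\ell^{-2})$.
\item For $g=3$ there are two cycles, giving $O(\ell^{-2.7}\ell^{-1})$.
\item All $g\ge4$ together give $O(\ell^{-3.6})$.
\end{itemize}
This proves~\eqref{claim}.
\end{proof}

\section{Log-concavity}\label{slc}

We now determine the possible limits of $W=(X-k)/\sqrt V$. A {\em truncated exponential} is a variable with density proportional to $e^{-bx}$ on $[0,A]$, where $b\ge0$, and $A=\infty$ is allowed if $b>0$. Recall that log-concave laws are closed under convolution and weak limits. A log-concave density is bounded and has bounded variation, so the convolution of two of them is Lipschitz. We write $u^{*j}$ for a convolution power.

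\begin{prop}\label{limit}
Every regular sequence has a subsequence along which $W$ converges to a law of mean zero with density $u^{*j}$, where $u$ is a log-concave density and $j\ge3$. If $j=3$, then $u$ is continuous on $\bbR$.
\end{prop}
\begin{proof}
We pass to subsequences freely, beginning with the one in Proposition~\ref{tail}. By~\eqref{var}, any limit has mean zero. By Proposition~\ref{tail} and Fatou's lemma, any limit has a $C^2$ density. A normal limit has the required form with $j=4$.

Suppose $n$ is constant. Then $V\to\infty$ forces $\be\le1$, $h\to\infty$, and $V\asymp h^2$. Assume $m/h\to A$ and $\be h\to b$. By Riemann sums, $\si/h$ converges to the law with density proportional to $e^{-b\sum x_i}$ on the order-preserving maps $F\to[0,A]$. This region is a union of copies of $\{0\le x_1\le\cdots\le x_n\le A\}$ with the coordinates permuted, and the copies have disjoint interiors. So the sum of the coordinates is distributed as a sum of $n\ge5$ independent copies of a truncated exponential.

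Now suppose $n\to\infty$. If $\be>1$, then $\sum_i\bbE X_i^4=O(V)=o(V^2)$, and the limit is normal by (M2). So let $\be\le1$. We have $V\ge h^2\min(n-1,h)$ and $V\to\infty$, whence $h^2=o(V)$. Together with $V\ge h^2\nu_1$ this gives $\eta=o(\sqrt V)$.

Assume that $V_j/V\to t_j$ for each $j$. If only finitely many $t_j$ are positive, let $J$ be their number. Otherwise let $J\to\infty$ so slowly that $J\eta=o(\sqrt V)$ and $\sum_{j\le J}|V_j/V-t_j|\to0$. In either case $\max_{j>J}V_j=o(V)$. Since $V_j\le\al_j\max(\al_j,h)^2$, we have $\al_j\to\infty$ whenever $t_j>0$, and we may assume $\al_J\ge2$ if $J\ge1$. By Lemma~\ref{couple}(b), we may replace $X$ by the sum of independent variables
$$
X'+\sum_{j\le J}Y^{(j)},\qquad\text{where }X'=X-\sum_{j\le J}I_j.
$$

Split $X'$ into its mountain sums $X_i'$. By Lemma~\ref{couple}(a), the numbers $\|X'_i-\bbE X'_i\|_4^2$ have sum $O(V)$ and maximum $o(V)$. So (M2) shows that $(X'-\bbE X')/\sqrt V$ has a normal limit, which we allow to be zero.

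Next fix $j$ with $t_j>0$. If $h\to\infty$, then $\nu_j\to\infty$. By Lemma~\ref{free}(a), the cumulants of $Y^{(j)}/\sqrt V$ of order at least three then tend to zero, so its centered limit is normal. If $h$ is bounded, then $\ell_j\asymp\sqrt V$, so $\la\to\infty$ and we may take $m=h$ to be constant. Since $G_{a,m}=G_{m,a}$, the variable $Y^{(j)}$ is distributed as the sum of a chain of $m$ values in $[0,\al_j-1]$. By Riemann sums again, $Y^{(j)}/\sqrt V$ tends to a sum of $m$ independent copies of a truncated exponential $U_j$.

The variance of $Y^{(j)}/\sqrt V$ is $O(V_j/V)$, so we may pass to the limit term by term. Either the limit of $W$ is normal, or it is the sum of $m$ independent copies of
$$
Z+\sum_j(U_j-\bbE U_j),
$$
where $Z$ is a centered normal variable or zero. This variable has a log-concave density $u$, which is continuous unless its only nonzero summand comes from $U_1$. That exception cannot occur for $m=3$, because the second derivative of $u^{*3}$ would jump at the left end of its support.
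\end{proof}

We need these limits to be log-concave in a strict sense. The covariance identity below is a form of the composition formula of total positivity~\cite{Kar}.

\begin{lem}\label{strict}
Let $u$ and $j$ be as in Proposition~\ref{limit}, and let $g=u^{*j}$. Then $g'(x)^2>g(x)g''(x)$ wherever $g(x)>0$.
\end{lem}
\begin{proof}
Put $i=\fl{j/2}$, $g_1=u^{*i}$, and $g_2=u^{*(j-i)}$. Both are continuous and log-concave, hence absolutely continuous, and $g_2'$ is bounded. So $g''=g_1'*g_2'$ everywhere. Let $Y$ have density proportional to $g_1(y)g_2(x-y)$, and let $O$ be the open interval on which this is positive. With $s_1=g_1'/g_1$ and $s_2=g_2'/g_2$ we have
$$
g'(x)^2-g(x)g''(x)=-g(x)^2\Cov\big(s_1(Y),s_2(x-Y)\big).
$$
One of these functions of $Y$ is nonincreasing and the other is nondecreasing. So it suffices to show that $\log g_1$ is not affine on $O$ and $\log g_2$ is not affine on $x-O$.

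If $u$ has support $\bbR$, then $O=\bbR$ and this follows from integrability. If the support is a half-line, then each of the two intervals reaches the finite end of the relevant support, where the density tends to zero. If the support is bounded, say $[0,S]$, the same argument applies except in one case. This is the case of $g_2$ when $j=2i+1$ and $x=t+iS$ with $0<t<S$. Here $x-O=(t,t+iS)$.

Suppose $\log g_2$ is affine on this interval. After multiplying $u$ by an exponential, we may assume that the continuous function $g_2'=g_1'*u$ vanishes on $[t,t+iS]$. Now $g_1$ increases near $0$, so $g_2'(t)=0$ forces $g_1$ to decrease somewhere in $(0,t)$. Likewise $g_1$ decreases near $iS$, so $g_2'(t+iS)=0$ forces $g_1$ to increase somewhere in $(t+(i-1)S,iS)$. This contradicts the unimodality of $g_1$.
\end{proof}

\begin{prop}\label{reg}
Every regular sequence has a subsequence along which $r_k^2>r_{k-1}r_{k+1}$.
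\end{prop}
\begin{proof}
Take a subsequence as in Propositions~\ref{tail} and~\ref{limit}, with limit density $g$. Since $g$ is log-concave with mean zero, $g(0)>0$. Let $P(x)=\bbP(X=x)$, and write $\Delta P(x)=P(x)-P(x-1)$. By Fourier inversion,
$$
\Delta^dP(x)=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{i\theta})^de^{-ix\theta}\phi(\theta)\,d\theta.
$$
Substitute $\theta=t/\sqrt V$. On $|t|\le\tau$ use the convergence of the characteristic functions, and elsewhere use Proposition~\ref{tail}. For $d=0,1,2$ and $x\in\{k,k+1\}$ this gives
$$
V^{(d+1)/2}\Delta^dP(x)\to g^{(d)}(0).
$$
Now
$$
P(k)^2-P(k-1)P(k+1)=\Delta P(k)\,\Delta P(k+1)-P(k)\,\Delta^2P(k+1).
$$
After multiplication by $V^2$ this tends to $g'(0)^2-g(0)g''(0)$, which is positive by Lemma~\ref{strict}. The left side equals $q^{2k}(r_k^2-r_{k-1}r_{k+1})/f(q)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lc}]
If no such $K$ exists, there is a sequence of triples with $n,m\ge5$, with $\min(k,nm-k)\to\infty$, and with $r_k^2\le r_{k-1}r_{k+1}$. Replace $(F,k)$ by $(F^*,nm-k)$ whenever $k$ exceeds the average rank. The resulting sequence is regular, contradicting Proposition~\ref{reg}.
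\end{proof}

\section{Small parameters and one long segment}\label{small}

Three things are still needed for Theorem~\ref{uni}: the ends of the rank sequence, fences with $n\le4$, and sequences which are not regular. We take them in this order.

\begin{lem}\label{start}
If $1\le k\le m$, or if $k\ge1$ and $n>4k^2+1$, then $r_{k-1}\le r_k$.
\end{lem}
\begin{proof}
If $k\le m$, adding $1$ at a fixed peak is an injection from rank $k-1$ to rank $k$. If some segment has length at least $k$, we get an injection by raising the highest zero of its upper part to $1$. A similar matching is used in~\cite{MSS}. In the remaining case there are at least $2k-1$ peaks. Then every element of rank $k-1$ is covered by at least $k$ elements, while every element of rank $k$ covers at most $k$. Counting the covering pairs gives the result.
\end{proof}

\begin{lem}\label{four}
If $n\le4$, then $L(F,m)$ is rank unimodal for every $m$.
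\end{lem}
\begin{proof}
Chains are covered by Sylvester's theorem. Up to isomorphism and duality there are three other fences, and~\eqref{ppart} gives their polynomials as
$$
G_{3,m}+zG_{3,m-1},\qquad G_{4,m}+z^2G_{4,m-1}+zG_{4,m-1},\qquad G_{4,m}+z[3]_zG_{4,m-1}+z^4G_{4,m-2}.
$$
Each summand is symmetric and unimodal. In each sum the centers of symmetry lie in an interval $[i,i+1]$ with $i$ an integer. So the coefficients weakly increase up to degree $i$ and weakly decrease from degree $i+1$ on.
\end{proof}

When $m\in\{3,4\}$ and one segment dominates, log-concavity can fail because of oscillations coming from roots of unity. The next lemma will show that the rest of the fence damps them enough. Let $\zeta=e^{2\pi i/3}$. For $b\ge1$ and $0\le t\le m$, let
$$
H_t(z)=\sum_{v=0}^tz^{bv}G_{b-1,m-v}(z).
$$
This enumerates the labelings of a $b$-element chain with bottom value at most $t$. In particular $H_m=G_{b,m}$.

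\begin{lem}\label{roots}
Suppose $b\ge2$.
\begin{enumerate}
\item[(a)] If $m=4$, then $|H_t(-1)|<H_t(1)/3$.
\item[(b)] If $m=3$, then $|H_t(-1)|+\frac23|H_t(\zeta)|<H_t(1)/3$. For $t=3$ this remains true with $\fl{b/2}+1$ in place of $|H_t(-1)|$.
\end{enumerate}
\end{lem}
\begin{proof}
The product formula shows that $G_{a,d}(-1)=0$ if $a$ and $d$ are odd, and that otherwise it equals $\binom{\fl{a/2}+\fl{d/2}}{\fl{d/2}}$. It also gives $|G_{a,3}(\zeta)|=\fl{a/3}+1$, and $|G_{a,d}(\zeta)|\le1$ for $d\le2$. So the case $t=3$ of (b) follows from
$$
\fl{b/2}+1+\tfrac23(\fl{b/3}+1)<\tfrac13\tbinom{b+3}3.
$$
In the other cases, put $a=b-1$ and apply the triangle inequality to the definition of $H_t$. For $a\le3$ the assertions follow by taking partial sums in this table.
$$
\begin{array}{c|c|c|c}
a&G_{a,d}(1),\ d=4,\ldots,0&|G_{a,d}(-1)|,\ d=4,\ldots,0&|G_{a,d}(\zeta)|,\ d=3,2,1\\\hline
1&5,4,3,2,1&1,0,1,0,1&1,0,1\\
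2&15,10,6,3,1&3,2,2,1,1&1,0,0\\
3&35,20,10,4,1&3,0,2,0,1&2,1,1
\end{array}
$$
For $a\ge4$ they follow from $H_t(1)\ge\binom{a+m}m$ together with
$$
\tbinom{\fl{a/2}+2}2+a+4<\tfrac13\tbinom{a+4}4,\qquad a+3+\tfrac23(\tfrac a3+3)<\tfrac13\tbinom{a+3}3.\qedhere
$$
\end{proof}

\begin{prop}\label{irreg}
Consider an admissible sequence in which $m\in\{3,4\}$ is constant, $F$ is not a chain, and $V_1/V\to1$. Then along some subsequence,
$$
r_k>r_{k-1}\qquad\text{or}\qquad r_{k+1}-2r_k+r_{k-1}\le0.
$$
\end{prop}
\begin{proof}
Let $N=\al_1-1$ and $\ell=\ell_1$. Since $V_1\to\infty$, we have $\be\to0$, $N\to\infty$, and $\ell\asymp\sqrt V$. Write $\gamma_d(y)$ for the coefficient of $z^y$ in $G_{N,d}$.

Let $\Omega$ be the set of restrictions of elements of $L(F,m)$ to the complement of the interior of segment $1$. For $\om\in\Omega$, let $v$ and $p$ be its values at the ends of that segment, and let $x=k-|\om|$. Let $\Omega_0$ be the subset where $v=0$ and $p=m$. Put $Z=\sum_{\om\in\Omega_0}q^{|\om|}$ and $\mu(\om)=q^{|\om|}/Z$. Then for every integer $i$,
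\begin{equation}\label{phys}
\frac{q^k}Z\,r_{k+i}=\sum_{\om\in\Omega}\mu(\om)\,q^x\,\gamma_{p-v}(x+i-Nv).
\end{equation}

On $\Omega_0$, the measure $\mu$ is our probability measure conditioned on $\Omega_0$. This event has probability tending to $1$ by Lemmas~\ref{compare} and~\ref{free}(d). By Lemma~\ref{couple} and (M1),
$$
\Var(X-I_1)=O(1+V-V_1)=o(\ell^2),\qquad \bbE I_1=\bbE Y_N+O(1).
$$
Resetting $(v,p)$ to $(0,m)$ maps $\Omega$ to $\Omega_0$ with bounded fibers and changes $|\om|$ by $O(1)$. It follows that $\mu(\Omega)=O(1)$ and that
\begin{equation}\label{typ}
x=\bbE Y_N+o(\ell)\quad\text{outside a set of $\mu$-measure $o(1)$.}
\end{equation}
We may assume that $\be N$ has a limit in $[0,\infty]$.

\medskip
{\bf The limit is positive.} Expand the numerator of $(1-z)G_{N,d}$ and use partial fractions. This shows that $q^x\Delta\gamma_d(x-Nv)$ is $O(\ell^{m-2})$ for $d=m$ and $O(\ell^{m-3})$ for $d<m$, uniformly in $x$. It also shows that for $x=O(\ell)$ with $0\le x\le mN/2$,
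$$
m!\,(m-2)!\,\Delta\gamma_m(x)=x^{m-2}-m\max(x-N,0)^{m-2}+o(\ell^{m-2}).
$$
Now $Y_N/\ell$ tends to a sum of $m$ truncated exponentials with positive rate. So $\bbE Y_N\asymp\ell$ and $\limsup\bbE Y_N/N<m/2$. Thus $q^x\Delta\gamma_m(x)\ge c\ell^{m-2}$ for $x$ as in~\eqref{typ}. By~\eqref{phys}, $r_k>r_{k-1}$ eventually.

\medskip
{\bf The limit is zero.} Put $y=x+1$. Outside a set of measure $o(1)$ we have $y=mN/2+o(N)$ and $q^x=1+o(1)$. Write $\bbE_0$ for expectation with respect to $\mu$ on $\Omega_0$, and let
$$
D=\frac{q^k}Z\,(r_{k+1}-2r_k+r_{k-1}).
$$

Suppose $m=4$. We have $\Delta^2\gamma_4=O(N)$, and $\Delta^2\gamma_d=O(1)$ for $d\le3$. Moreover,
$$
(1-z)^2G_{N,4}=\frac1{(1+z)(1-z^3)(1-z^4)}-\frac{z^{N+1}}{(1-z^2)(1-z^3)}+\cdots,
$$
where the omitted terms contribute $O(1+|y-2N|)$ to the coefficient of $z^y$. So for $y=2N+o(N)$,
\begin{equation}\label{m4}
\Delta^2\gamma_4(y)=N\left(-\frac1{12}+\frac{(-1)^y}4+o(1)\right).
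\end{equation}
Consequently
\begin{equation}\label{D4}
D/N=-\tfrac1{12}+\tfrac14\bbE_0(-1)^y+o(1).
\end{equation}

Suppose $m=3$. Now every $\Delta^2\gamma_d$ is bounded. In degrees below $2N$,
$$
(1-z)^2G_{N,3}=\frac1{(1+z)(1-z^3)}-\frac{z^{N+1}}{1-z^2},\qquad
(1-z)^2G_{N,2}=\frac1{1+z}-z^{N+1}.
$$
So for $y=3N/2+o(N)$,
$$
\Delta^2\gamma_3(y)=-\frac13+\frac{(-1)^y}2+\frac{(-1)^{y-N}}2+\frac23\operatorname{Re}\frac{\zeta^{-y}}{1+\zeta}.
$$
In this range the pairs $(v,p)=(0,2)$ and $(1,3)$ contribute $(-1)^y$ and $(-1)^{y-N}$ respectively, and pairs with $p-v\le1$ contribute nothing. A labeling with $(v,p)=(0,2)$ arises from one in $\Omega_0$ by lowering the peak by $1$, which changes the parity of $y$. Define $\ep=-1$ if this move is allowed and $\ep=1$ if it is not. Define $\ep'$ in the same way for raising the valley. Since $|1+\zeta|=1$, we obtain
\begin{equation}\label{D3}
D\le-\tfrac13+\tfrac12|\bbE_0\,\ep(-1)^y|+\tfrac12|\bbE_0\,\ep'(-1)^y|+\tfrac23|\bbE_0\,\zeta^y|+o(1).
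\end{equation}

It remains to bound the expectations in~\eqref{D4} and~\eqref{D3}. Deleting segment $1$ from $F$ leaves one or two components. Let $Q$ be one of maximum size. Let $\Gamma$ be the maximal chain of $Q$ containing the end of $Q$ away from segment $1$, and let $b=\#\Gamma$. Under $\bbE_0$, given all other values, $\Gamma$ is a free $b$-chain subject to one constraint. For some $t$, this says either that the bottom value is at most $t$ or that the top value is at least $m-t$. If $Q=\Gamma$, then $t=m$.

If $b\to\infty$, the end values of $\Gamma$ are $0$ and $m$ with probability tending to $1$. By~\eqref{cyc}, both $G_{b-2,m}(-q)$ and $G_{b-2,m}(\zeta q)$ are $o(G_{b-2,m}(q))$. So all the expectations tend to zero, and $D<0$ eventually.

We may therefore take $b$ to be constant. Since $q\to1$, the conditional law on $\Gamma$ tends to the uniform one. Its generating function is $H_t$ or the reversal of $H_t$. For $m=4$, Lemma~\ref{roots}(a) gives $\limsup|\bbE_0(-1)^y|<1/3$. This also holds for $b=1$, where the generating function is $[5]_z$. So $D<0$ by~\eqref{D4}. For $m=3$ there are four cases.
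\begin{enumerate}
\item[(i)] $Q$ is not a chain. Then $b\ge2$, and neither $\ep$ nor $\ep'$ depends on the values on $\Gamma$. So $D<0$ by~\eqref{D3} and Lemma~\ref{roots}(b).
\item[(ii)] $Q$ is a chain and $b\ge2$. Then exactly one of $\ep,\ep'$ depends on $\Gamma$, and its sign splits $G_{b,3}$ as $H+H'$. Up to reversal, $(H,H')$ is $(G_{b,2},\,z^3G_{b-1,3})$ or $(G_{b,3}-z^{3b},\,z^{3b})$. At $z=-1$ we have
$$
\tfrac12|H+H'|+\tfrac12|H-H'|=\max(|H|,|H'|)\le\fl{b/2}+1.
$$
So $D<0$ by the last assertion of Lemma~\ref{roots}(b).
\item[(iii)] There are two components, each with one element. Since $[4]_{-1}=0$, the first two expectations in~\eqref{D3} tend to $0$. The modulus of the third tends to $1/16$. So $D<0$.
\item[(iv)] There is one component, with one element. Then $\#\Omega_0=4$, and~\eqref{typ} eventually holds for every $\om$. Summing the exact formulas above without weights gives $r_{k+1}-2r_k+r_{k-1}\le-\frac43+1+\frac23<1$. The left side is an integer, so it is at most $0$.\qedhere
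\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uni}]
Suppose there is an infinite sequence of distinct pairs $(F,m)$ with $m\ge3$ which are not rank unimodal. Then $nm\to\infty$. By Lemma~\ref{four} and Sylvester's theorem, $n\ge5$ and $F$ is not a chain.

Each rank sequence has a strict descent followed at some later point by a strict ascent. Let $r_{k-1}>r_k$ be the last strict descent before this ascent. Lemma~\ref{start}, applied to $F$ and to $F^*$, shows that $k\to\infty$ and $nm-k\to\infty$. We have
\begin{equation}\label{dip}
r_{k-1}\ge r_k,\qquad r_{k+1}\ge r_k,\qquad r_{k+1}-2r_k+r_{k-1}>0.
\end{equation}
These conditions are preserved by duality, so we may assume that the sequence is admissible. It has a subsequence which is either regular or satisfies the hypotheses of Proposition~\ref{irreg}. In the first case Proposition~\ref{reg} contradicts~\eqref{dip}, and in the second Proposition~\ref{irreg} does.
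\end{proof}

\section{Sharpness and remaining cases}\label{end}

We close with three comments.

\medskip
{\bf 1. The hypotheses of Theorem~\ref{lc}.} By~\eqref{m4}, $\Delta^2\gamma_4(2N)\sim N/6$. By symmetry and~\eqref{m4}, the differences $\Delta\gamma_4(2N)$ and $\Delta\gamma_4(2N-1)$ are $O(N)$. Since $\gamma_4(2N-1)\asymp N^3$, the coefficients of $G_{N,4}=G_{4,N}$ are not log-concave at $2N-1$ for large $N$. So the theorem is false for $m=4$ and for $n=4$. The partition function is not log-concave at $25$~\cite{DP}, so also $K\ge26$.

\medskip
{\bf 2. The finitely many exceptions.} We know of no counterexample to Conjecture~\ref{conj}. However, our proof uses compactness and does not supply values of $K$ or $m_0$. An effective version would reduce the case $m\ge3$ to an explicit finite computation.

\medskip
{\bf 3. The case $m=2$.} This is the one value of $m$ not covered by~\cite{OR} or Theorem~\ref{uni}. Here the oscillation coming from $z=-1$ can be as large as the curvature at the mode. For example, the fence with one peak and segment lengths $2$ and $1$ has rank sequence
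$$
1,\ 1,\ 3,\ 4,\ 5,\ 4,\ 4,\ 2,\ 1,
$$
with a level step immediately after the first descent. The estimates of Section~\ref{small} are not precise enough to handle this behavior.

\begin{thebibliography}{99}

\bibitem{BOSZ} A. Burcroff, N. Ovenhouse, R. Schiffler, and S. W. Zhang, Higher $q$-continued fractions, {\em European J. Combin.} 131 (2026), 104244.

\bibitem{DP} S. DeSalvo and I. Pak, Log-concavity of the partition function, {\em Ramanujan J.} 38 (2015), 61--73.

\bibitem{ES} S. Elizalde and B. E. Sagan, Partial rank symmetry of distributive lattices for fences, arXiv:2201.03044.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Correlation inequalities on some partially ordered sets, {\em Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{Ibr} I. A. Ibragimov, Some limit theorems for stationary processes, {\em Theory Probab. Appl.} 7 (1962), 349--382.

\bibitem{KLL} W. Kang, K. Lee, and E. Lim, Unimodality and cluster algebras from surfaces, arXiv:2508.04396.

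\bibitem{KL} W. Kang and Y. Lei, Higher $q$-continued fractions and dimers on band graphs, arXiv:2606.21923.

\bibitem{OOR} E. Kantarc\i\ O\u{g}uz, C. Y. \"Ozel, and M. Ravichandran, Chainlink polytopes and Ehrhart-equivalence, arXiv:2211.08382.

\bibitem{OR} E. Kantarc\i\ O\u{g}uz and M. Ravichandran, Rank polynomials of fence posets are unimodal, {\em Discrete Math.} 346 (2023), 113218.

\bibitem{Kar} S. Karlin, {\em Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{MSS} T. McConville, B. E. Sagan, and C. Smyth, On a rank-unimodality conjecture of Morier-Genoud and Ovsienko, arXiv:2008.13232.

\bibitem{MPP} S. Melczer, G. Panova, and R. Pemantle, Counting partitions inside a rectangle, {\em SIAM J. Discrete Math.} 34 (2020), 2388--2410.

\bibitem{MGO} S. Morier-Genoud and V. Ovsienko, $q$-deformed rationals and $q$-continued fractions, {\em Forum Math. Sigma} 8 (2020), e13.

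\bibitem{Nic} J.-L. Nicolas, Sur les entiers $N$ pour lesquels il y a beaucoup de groupes ab\'eliens d'ordre $N$, {\em Ann. Inst. Fourier} 28 (1978), no.~4, 1--16.

\bibitem{OdR} A. M. Odlyzko and L. B. Richmond, On the unimodality of high convolutions of discrete distributions, {\em Ann. Probab.} 13 (1985), 299--306.

\bibitem{Ono} K. Ono, Hermite--Jensen limits and $d$ log-concavity of $q$-multinomials, preprint, 2025.

\bibitem{Sta} R. P. Stanley, Ordered structures and partitions, {\em Mem. Amer. Math. Soc.} 119 (1972).

\bibitem{Syl} J. J. Sylvester, Proof of the hitherto undemonstrated fundamental theorem of invariants, {\em Philos. Mag.} 5 (1878), 178--188.

\bibitem{Ute} S. A. Utev, On the central limit theorem for $\varphi$-mixing arrays of random variables, {\em Theory Probab. Appl.} 35 (1990), 131--139.

\end{thebibliography}

\end{document}
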